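\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\numberwithin{equation}{subsection}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Spin}{\mathbf{Spin}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[A splitting principle for $\Spin_{14}$]{A splitting principle for the cohomological invariants of $\Spin_{14}$}
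\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11E72; Secondary: 11E04, 20G15}

\begin{document}

\begin{abstract}
We give a short proof of Rigby's classification of the mod 2 cohomological invariants of $\Spin_{14}$ and of $14$-dimensional quadratic forms in $I^3$. A one-parameter deformation shows that an invariant is determined by its values on scaled differences of two $3$-Pfister forms, and three isometries between such forms then determine all the invariants. The proof works over every field of characteristic not $2$, so it also removes the hypotheses that $-1$ is a square and that the characteristic is not $3$. It includes a complete proof of Rost's description of $14$-dimensional forms in $I^3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Serre determined the mod 2 cohomological invariants of the orthogonal and special orthogonal groups in every dimension \cite{GMS}. Spin groups are much harder, because their torsors give rise to quadratic forms in $I^3$, and such forms are difficult to write down. They were parameterised by Pfister up to dimension $12$ \cite{Pfister} and by Rost in dimension $14$ \cite{Rost1}. Building on work of Rost and Serre, Garibaldi classified the invariants of the split group $\Spin_n$ for $n\le 12$, in some cases assuming that $-1$ is a square \cite[Table~23B]{Garibaldi}. For $n=14$ there are invariants $a_3$, $a_6$, $a_7$ of degrees $3$, $6$, $7$. The first is the Arason invariant, and the others come from \cite{Rost2} and \cite[\S22]{Garibaldi}. Rigby proved that these account for everything \cite[Theorem~G]{Rigby}. Below, $H(k)$ is the mod 2 cohomology ring of $k$, and $I^3_{14}$ is the functor of $14$-dimensional forms in $I^3$.

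\begin{theoremalpha}[Rigby]\label{A}
Let $k$ be a field of characteristic not $2$ or $3$ in which $-1$ is a square. The natural map $\Inv(I^3_{14})\to\Inv(\Spin_{14})$ is an isomorphism, and $\{1,a_3,a_6,a_7\}$ is a basis of this $H(k)$-module.
\end{theoremalpha}

The proof in \cite{Rigby} rests on the structure theory of bi-octonion algebras. It classifies the invariants of $(G_2\times G_2)\rtimes\ZZ/2\ZZ$, and compares their degree $6$ generator with $a_6$ by means of multiplicative transfers. It then classifies the invariants of $I^3_{14}$ modulo similitude and those of $\Spin_{12}$, and combines these results through residue maps of fibrations. The last step needs $\sqrt{-1}\in k$, and the case of a general field is left open there.

Our proof needs none of these intermediate classifications, and it works without change over a general field. Let $J_1(k)$ be the annihilator of $(-1)$ in $H(k)$. For each $h\in J_1(k)$ there is an invariant $a^h$, which equals $h{\cdot}a_7$ when $-1$ is a square. In that case $J_1(k)=H(k)$, so the next statement contains Theorem~\ref{A}. It is the combination of Theorems~\ref{thm:I14} and~\ref{thm:spin}.

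\begin{theoremalpha}\label{B}
Let $k$ be any field of characteristic not $2$. The natural map $\Inv(I^3_{14})\to\Inv(\Spin_{14})$ is an isomorphism, and
\[
\Inv(I^3_{14})=H(k){\cdot}1\oplus H(k){\cdot}a_3\oplus H(k){\cdot}a_6\oplus\{a^h\mid h\in J_1(k)\}.
\]
The first three summands are free of rank one, and $h\mapsto a^h$ is an isomorphism from $J_1(k)$ onto the fourth.
\end{theoremalpha}

The main point is a splitting principle, Proposition~\ref{prop:split}: an invariant of $I^3_{14}$ is zero if it vanishes on scaled differences of two $3$-Pfister forms. By Rost's theorem, any other form in $I^3_{14}$ is a transfer from a quadratic extension $E$. We join it to the hyperbolic form by a family over the affine line which degenerates at a single closed point. That point has residue field $E$, so the invariant has no residue there and is constant along the family. The classification then becomes a comparison of eight coefficients. The passage from $I^3_{14}$ to $\Spin_{14}$ is a separate observation about the centre $\bm\mu_4$.

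Several of the ideas have earlier sources. In \S\ref{sec:rost} we prove Rost's theorem by his own method, which uses the open orbit on spinors \cite{Rost1,Rost2}, \cite[\S21]{Garibaldi}; see \cite{Popov,GG} for that orbit and its stabiliser. We use the known description of spinors by octonions \cite[\S4]{Allison}, \cite[\S5]{Rigby}, in which the required facts about the orbit follow from one tangent space computation. The argument of \S\ref{sec:split} is modelled on Serre's splitting principle for \'etale algebras \cite[\S24]{GMS}, which was extended to reflection groups in \cite{Ducoat,GH}. Its closest predecessor is the lemma of P.~Gille in \cite[\S10]{Rigby}, which also exploits boundary divisors that are varieties over $E$. The invariants $a^h$, the third isometry in the proof of Theorem~\ref{thm:I14}, and the action of $\bm\mu_4$ all occur in \cite[\S12]{Rigby}. We assume no result of \cite{Rigby}, \cite{Rost1} or \cite{Rost2}.

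\section{Preliminaries}

All fields have characteristic not $2$, and $L$ denotes an extension of the base field $k$.

\subsection{Cohomological invariants}\label{sec:inv}
Put $H(L)=\bigoplus_{i\ge0}H^i(L,\ZZ/2\ZZ)$ and $\eps=(-1)$. Recall that $(c)(-c)=0$ and $(c)(c)=\eps(c)$ for $c\in L^\times$. For a non-square $d$, the kernel of $H(L)\to H(L(\sqrt d))$ is $(d)H(L)$, and $(d)(c)=0$ if $c$ is a norm from $L(\sqrt d)$ \cite{EKM}.

For a functor $F$ from extensions of $k$ to sets, $\Inv(F)$ is the $H(k)$-module of natural transformations $F\to H$. For a smooth linear algebraic group $G$ we put $\Inv(G)=\Inv(H^1(*,G))$. Invariants of an $L$-group are defined on extensions of $L$.

By \cite[Theorem~16.4]{GMS}, every invariant of $\bm\mu_2^n$ is uniquely an $H(k)$-linear combination of the square-free monomials in the symbols $(c_1),\dots,(c_n)$ of its $n$ arguments. Our other tool is the following standard lemma. Note that the residue of a class at a discrete valuation depends only on its image over the completion.

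\begin{lemma}\label{lem:line}
Let $G$ be a finite \'etale $L$-group, let $b\in\Inv(G)$, and let $X$ be a $G$-torsor over a nonempty open set $U\subset\mathbf A^1_L$. Suppose that $b(X_{L(t)})$ has zero residue at each closed point of $\mathbf A^1_L\setminus U$. Then $b(X_u)$ is the same for all $u\in U(L)$.
\end{lemma}

\begin{proof}
By Rost's compatibility theorem \cite[Theorem~11.7]{GMS}, the class $b(X_{L(t)})$ has zero residue at each closed point of $U$, and its value at $u\in U(L)$ is $b(X_u)$. A class with no residues on $\mathbf A^1_L$ comes from $H(L)$ \cite[\S\S9--10]{GMS}.
\end{proof}

\subsection{Quadratic forms}\label{sec:forms}
Let $\HH=\langle1,-1\rangle$ and $\pf{c_1,\dots,c_n}=\bigotimes_i\langle1,-c_i\rangle$. The pure part $\phi'$ of a Pfister form $\phi$ is defined by $\phi\simeq\langle1\rangle\perp\phi'$. We write $I^3_n(L)$ for the set of isometry classes of $n$-dimensional forms with Witt class in $I^3(L)$. For a quadratic \'etale algebra $E/L$, the transfer $T_{E/L}(\psi)$ of a form $\psi$ over $E$ is the form $\tr_{E/L}\circ\psi$ over $L$. If $E=L\times L$, it is the orthogonal sum of the two components of $\psi$. We use the following facts.
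\begin{enumerate}[\rm (i)]
\item There are natural homomorphisms $e_n\colon I^n(L)\to H^n(L,\ZZ/2\ZZ)$ which vanish on $I^{n+1}(L)$ and send $\pf{c_1,\dots,c_n}$ to $(c_1)\cdots(c_n)$ \cite{OVV}.
\item An even-dimensional form lies in $I^3$ if and only if its discriminant is trivial and its Clifford algebra is split (Merkurjev). Its even Clifford algebra is then a product of two matrix algebras. A form in $I^3_8$ which represents $1$ is a Pfister form \cite[Chapters~V and~X]{Lam}.
\item The transfer maps $I^3(E)$ into $I^3(L)$ \cite[Corollary~34.17]{EKM}.
\item Every form in $I^3_{12}(L)$ is isometric to $\langle c\rangle\pf{u}(\psi_1'\perp\langle-1\rangle\psi_2')$ for some $c,u\in L^\times$ and $2$-Pfister forms $\psi_i$ \cite[pp.~123--124]{Pfister}.
\end{enumerate}

\begin{lemma}\label{lem:seven}
A $7$-dimensional form $\psi$ whose even Clifford algebra $C^+(\psi)$ is split is similar to the pure part of a $3$-Pfister form.
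\end{lemma}

\begin{proof}
Let $c=\det\psi$. The form $\phi=\langle1\rangle\perp\langle c\rangle\psi$ has trivial discriminant, so $C^+(\phi)\simeq A\times A$ with $A$ central simple of degree $8$ and Brauer equivalent to $C(\phi)$. The subalgebra $C^+(\langle c\rangle\psi)\simeq C^+(\psi)$ projects isomorphically onto $A$. By \ref{sec:forms}(ii), $\phi$ is a Pfister form, and $\psi\simeq\langle c\rangle\phi'$.
\end{proof}

\section{14-dimensional quadratic forms in $I^3$}\label{sec:rost}

\subsection{Decomposable forms}
For $c\in L^\times$ and $3$-Pfister forms $\phi_1,\phi_2$ over $L$, put
\[
Q(c,\phi_1,\phi_2)=\langle c\rangle(\phi_1'\perp\langle-1\rangle\phi_2')\in I^3_{14}(L).
\]
We call these forms \emph{decomposable}. The Witt class of $Q(c,\phi_1,\phi_2)$ is $\langle c\rangle(\phi_1-\phi_2)$. In particular, $7\HH$ is decomposable.

\subsection{Spinors and octonions}\label{sec:model}
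Let $C$ be the octonion algebra over a separably closed field $K$, with norm $n$ and trace zero subspace $C_0$. The group $\mathbf{Aut}(C)$ is smooth and connected of dimension $14$, and $C_0$ is a simple $\Aut(C)$-module \cite[\S\S2.3--2.4]{SV}. For $u\in C_0$, left multiplication $\ell_u$ satisfies $\ell_u^2=-n(u)$.

The products of two elements of $C_0$ span $C$. Indeed, $u^2=-n(u)$. If $w\in C_0$ and we choose an anisotropic $u\in C_0$ orthogonal to $w$, then $uw\in C_0$ and $u(uw)=-n(u)w$.

Let $V_0=V_1\oplus V_2$ be the sum of two copies of $C_0$, with the form $q_0(u,v)=n(v)-n(u)$. Let $S_0=C\otimes C$ and $s_0=1\otimes1$. For $x=(u,v)\in V_0$, the operators
\[
x_\pm=\ell_u\otimes1\pm1\otimes\ell_v\in\End(S_0)
\]
satisfy $x_+x_-=x_-x_+=q_0(x)$. Hence
\[
x\longmapsto\begin{pmatrix}0&x_+\\x_-&0\end{pmatrix}
\]
extends to a homomorphism $C(q_0)\to\End(S_0\oplus S_0)$. It is an isomorphism, since $C(q_0)$ is simple and both algebras have dimension $2^{14}$. It identifies $C^+(q_0)$ with the block diagonal matrices. The first block makes $S_0$ a simple $C^+(q_0)$-module, on which a product $xy$ of vectors acts as $x_+y_-$. Thus
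\begin{equation}\label{eq:eight}
C^+(V_1)s_0=C\otimes1,\qquad C^+(V_2)s_0=1\otimes C.
\end{equation}

The even Clifford group $\mathbf\Gamma^+(q_0)$ consists of the units of $C^+(q_0)$ which normalise $V_0$, and it acts on $V_0$ by conjugation. It is an extension of $\mathbf O^+(q_0)$ by $\mathbf G_m$ \cite[\S23.A]{KMRT}, so it is smooth and connected of dimension $92$.

\begin{lemma}\label{lem:orbit}
The orbit map $\mathbf\Gamma^+(q_0)\to S_0$, $g\mapsto gs_0$, is smooth. The identity component of the stabiliser of $s_0$ is $\mathbf{Aut}(C)\times\mathbf{Aut}(C)$, acting componentwise on $V_1\oplus V_2$.
\end{lemma}

\begin{proof}
The Lie algebra of $\mathbf\Gamma^+(q_0)$ contains every product $xy$ of vectors, because $[xy,V_0]\subset V_0$. Taking $x$ and $y$ in $V_1\cup V_2$, we find that the image of the differential at the identity contains
\[
uu'\otimes1,\qquad 1\otimes vv',\qquad u\otimes v\qquad(u,u',v,v'\in C_0).
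\]
These elements span $S_0$. So the orbit map is smooth, and the stabiliser is smooth of dimension $92-64=28$.

For automorphisms $g_1,g_2$ of $C$, the element $\diag(g_1\otimes g_2,\,g_1\otimes g_2)$ of $C^+(q_0)$ conjugates the vector $(u,v)$ to $(g_1u,g_2v)$ and fixes $s_0$. This embeds the connected $28$-dimensional group $\mathbf{Aut}(C)\times\mathbf{Aut}(C)$ in the stabiliser.
\end{proof}

\begin{theorem}[Rost]\label{thm:rost}
Let $q\in I^3_{14}(L)$. Then $q$ is decomposable, or $q\simeq T_{E/L}(\langle\delta\rangle\phi')$ for a quadratic field extension $E/L$, an element $\delta\in E^\times$ of trace zero, and a $3$-Pfister form $\phi$ over $E$.
\end{theorem}

\begin{proof}
If $L$ is finite then $q$ is hyperbolic, so assume that $L$ is infinite. Let $V$ be the space of $q$, let $G=\mathbf\Gamma^+(q)$, and let $K$ be a separable closure of $L$. Identify $(V,q)_K$ with $(V_0,q_0)$. Since $C^+(q)\simeq M_{64}(L)\times M_{64}(L)$, we can identify $S_0$ with $S_K$ for a $C^+(q)$-module $S$.

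By Lemma~\ref{lem:orbit} the orbit of $s_0$ is open, so it contains some $s\in S$. The fibre of the orbit map over $s$ is smooth and nonempty, so $s=gs_0$ for some $g\in G(K)$. Composing both identifications with $g$, we may assume that $s=s_0$.

The stabiliser $G_s$ and its identity component are now defined over $L$. The subspaces $V_1$ and $V_2$ are non-isomorphic simple $G_s^\circ(K)$-modules, so they are the only simple submodules of $V_K$. The Galois group of $K/L$ therefore permutes them. Let $E$ be the fixed field of the kernel of this action, so that $[E:L]\le2$. Then $V_E=W_1\perp W_2$, where $(W_i)_K=V_i$.

By \eqref{eq:eight}, the $E$-space $C^+(W_i)s$ has dimension $8$. It is a module over the central simple algebra $C^+(W_i)$ of degree $8$, so this algebra is split. Lemma~\ref{lem:seven} gives $q_E|_{W_i}\simeq\langle c_i\rangle\phi_i'$, with $c_i\in E^\times$ and $3$-Pfister forms $\phi_i$ over $E$.

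If $E=L$, then $c_1c_2=\det q=-1$ modulo squares, so $q$ is decomposable. Otherwise the nontrivial automorphism $\iota$ of $E/L$ exchanges $W_1$ and $W_2$. The map $W_1\to V$, $w\mapsto w+\iota(w)$, is then an isometry $T_{E/L}(\langle c_1\rangle\phi_1')\simeq q$. The binary form $T_{E/L}(\langle c_1\rangle)$ has Witt class $T_{E/L}(\langle c_1\rangle\phi_1)-q\in I^3(L)$, so it is hyperbolic. Hence $\tr_{E/L}(c_1e^2)=0$ for some $e\in E^\times$, and we take $\delta=c_1e^2$.
\end{proof}

\section{The splitting principle}\label{sec:split}

\begin{proposition}\label{prop:split}
If $a\in\Inv(I^3_{14})$ vanishes on all decomposable forms over all extensions of $k$, then $a=0$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:rost}, it suffices to prove that $a(q)=0$ for
\[
q=T_{E/L}\big(\langle\delta\rangle\pf{z,z_2,z_3}'\big),
\]
where $E/L$ is a quadratic field extension and $\tr_{E/L}(\delta)=0$. We may assume that $z\notin L$: if $z\in L$, replace it by $z(1+\delta)^2$.

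For a field extension $F/L$ and $w\in(E\otimes_LF)^\times$, put
\[
q_w=T_{E\otimes F/F}\big(\langle\delta\rangle\pf{w,z_2,z_3}'\big).
\]
The transfer of $\langle\delta\rangle$ is hyperbolic, so $q_w$ is Witt equivalent to the transfer of $\langle\delta\rangle\pf{w,z_2,z_3}$. Thus $q_w\in I^3_{14}(F)$, and $q_1$ is hyperbolic. As $q_w$ depends only on the square class of $w$, the rule $b(w)=a(q_w)$ defines an invariant of the Weil restriction $R_{E/L}(\bm\mu_2)$, with $b(1)=0$.

If $E$ embeds in $F$ over $L$, then $E\otimes F\simeq F\times F$ and $\delta$ becomes $(c,-c)$ for some $c\in F^\times$. So $q_w$ is decomposable. Hence $b$ vanishes over every such field $F$.

Now consider
\[
w(t)=1+t(z-1)\in E[t].
\]
Its norm $p\in L[t]$ is an irreducible quadratic polynomial, with root $1/(1-z)\in E\setminus L$. The square roots of $w(t)$ form an $R_{E/L}(\bm\mu_2)$-torsor over the complement of the closed point $p=0$ in $\mathbf A^1_L$. By Hensel's lemma, the completion of $L(t)$ at this point contains $E$. So $b(w(t))$ vanishes over the completion, and its residue at $p$ is zero. Lemma~\ref{lem:line}, applied at $t=1$ and $t=0$, gives $a(q)=b(z)=b(1)=0$.
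\end{proof}

\section{Invariants of $I^3_{14}$ and $\Spin_{14}$}

\subsection{The known invariants}
We recall the constructions of \cite[\S\S19, 22]{Garibaldi} and \cite[\S12]{Rigby}, with proofs. Put $a_3(q)=e_3(q)$. For an even-dimensional form $q=\langle c_1,\dots,c_{2m}\rangle$, let $\lambda^2q=\sum_{i<j}\langle c_ic_j\rangle$ be its exterior square, and put
\[
P(q)=m+\lambda^2q-4q\in W(L).
\]
Then $P(q\perp r)=P(q)+P(r)+qr$ and $P(\HH)=0$, so $P(q)$ depends only on the Witt class of $q$.

Modulo squares, the diagonal entries of a $3$-Pfister form $\phi$ are the values of a homomorphism defined on $(\ZZ/2\ZZ)^3$. Each nonzero element of this group is the sum of exactly four unordered pairs. Hence $\lambda^2(\langle c\rangle\phi)=4\phi'$, and $P(\langle c\rangle\phi)=\pf{-1,-1,c}\phi$. It follows that $P(I^3)\subset I^6$, and we define $a_6(q)=e_6(P(q))$.

For a decomposable form $Q=Q(c,\phi_1,\phi_2)$ we write from now on
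\[
x=e_3(\phi_1),\qquad y=e_3(\phi_2).
\]
The formulas above give
\begin{equation}\label{eq:values}
a_3(Q)=x+y,\qquad a_6(Q)=xy+\eps^2\big((c)x+(-c)y\big).
\end{equation}

\begin{lemma}\label{lem:ah}
Let $h\in J_1(k)=\{h\in H(k)\mid \eps h=0\}$ and $q\in I^3_{14}(L)$. The class
\[
a^h(q)=h{\cdot}(q(v)){\cdot}a_6(q)
\]
does not depend on the choice of an anisotropic vector $v$. It defines an invariant of $I^3_{14}$, and $a^h(Q(c,\phi_1,\phi_2))=h(c)xy$.
\end{lemma}

\begin{proof}
If $q$ is isotropic, then \ref{sec:forms}(iv) shows that $q\simeq Q(c,\phi_1,\phi_2)$, where $\phi_1$ and $\phi_2$ have a common slot $u$. Then $xy$ is divisible by $(u)(u)=\eps(u)$, so $h\,a_6(q)=0$ by \eqref{eq:values}.

Suppose that $q$ is anisotropic, and let $v,w$ be linearly independent vectors. On the plane they span, $q$ is isometric to $\langle q(v)\rangle\pf d$ for a non-square $d$. Since $q$ is isotropic over $L(\sqrt d)$, we have $h\,a_6(q)\in(d)H(L)$. Since $q(w)/q(v)$ is a norm from $L(\sqrt d)$, its symbol annihilates $h\,a_6(q)$. This proves the independence, and naturality follows.

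Finally, if $\phi_1=\pf{u_1,u_2,u_3}$, then $Q(c,\phi_1,\phi_2)$ represents $-cu_1$. The stated value follows from \eqref{eq:values} and $(-u_1)x=0$.
\end{proof}

When $-1$ is a square in $k$, the invariant $a_7$ is by definition $a^1$.

\begin{theorem}\label{thm:I14}
Every $a\in\Inv(I^3_{14})$ can be written uniquely as
\[
a=\lambda_0+\lambda_3a_3+\lambda_6a_6+a^h\qquad(\lambda_0,\lambda_3,\lambda_6\in H(k),\ h\in J_1(k)).
\]
\end{theorem}

\begin{proof}
Evaluate $a$ on $Q=Q(c,\pf{u_1,u_2,u_3},\pf{v_1,v_2,v_3})$. The result is an invariant of $\bm\mu_2^7$, so by \ref{sec:inv} it is uniquely a combination of square-free monomials in the seven symbols. If one $u_i$ equals $1$, then $Q$ does not depend on the other two. Therefore a monomial with nonzero coefficient contains all three of the $(u_i)$ or none of them. The same holds for the $(v_i)$. So $a(Q)$ is uniquely an $H(k)$-linear combination of
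\[
1,\quad x,\quad y,\quad xy,\quad (c),\quad (c)x,\quad (c)y,\quad (c)xy.
\]

For $\lambda_0+\lambda_3a_3+\lambda_6a_6+a^h$, the coefficients of $1$, $x$, $xy$ and $(c)xy$ are $\lambda_0$, $\lambda_3$, $\lambda_6$ and $h$, by \eqref{eq:values} and Lemma~\ref{lem:ah}. This proves uniqueness. For existence, subtract from $a$ the combination of $1,a_3,a_6$ which cancels its coefficients of $1,x,xy$. We may then assume that
\[
a(Q)=\alpha y+(c)(\gamma+\beta x+\beta'y+hxy)\qquad(\alpha,\beta,\beta',\gamma,h\in H(k)).
\]
We apply three isometries.

First, $Q(c,4\HH,4\HH)\simeq7\HH$ does not depend on $c$. Hence $\gamma=0$.

Second, $Q(c,\phi_1,\phi_2)\simeq Q(-c,\phi_2,\phi_1)$. Hence
\[
\alpha y+(c)(\beta x+\beta'y+hxy)=\alpha x+\big((c)+\eps\big)(\beta y+\beta'x+hxy).
\]
The coefficients of $(c)x$, $y$ and $xy$ give $\beta'=\beta$, $\alpha=\eps\beta$ and $\eps h=0$. In particular $a^h$ is defined, and
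\[
(a-a^h)(Q)=\beta\big((c)x+(-c)y\big).
\]

Third, the identity $\pf{t_3}-\pf{t_4}=\langle t_4\rangle\pf{t_3t_4}$ in the Witt ring gives
\[
Q\big(1,\pf{t_1,t_2,t_3},\pf{t_1,t_2,t_4}\big)\simeq Q\big(t_4,\pf{t_1,t_2,t_3t_4},4\HH\big).
\]
Evaluating $a-a^h$ on both sides, we get
\[
\beta\eps(t_1)(t_2)(t_4)=\beta(t_1)(t_2)(t_3t_4)(t_4)=\beta(t_1)(t_2)(t_3)(t_4)+\beta\eps(t_1)(t_2)(t_4).
\]
This is an identity between invariants of $\bm\mu_2^4$, so $\beta=0$.

Thus $a-a^h$ vanishes on all decomposable forms, and $a=a^h$ by Proposition~\ref{prop:split}.
\end{proof}

\subsection{The action of the centre}
The group $\Spin_{14}=\Spin(7\HH)$ has centre $\bm\mu_4$, and the kernel of $\Spin_{14}\to\mathbf O^+_{14}$ is the subgroup $\bm\mu_2\subset\bm\mu_4$. The induced map on cohomology has image $I^3_{14}(L)$ \cite[\S31.B]{KMRT}. So there is a natural surjection
\[
\pi\colon H^1(L,\Spin_{14})\longrightarrow I^3_{14}(L),
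\]
and its fibres are the orbits of $H^1(L,\bm\mu_2)$ \cite[I.\S5, Proposition~42]{Serre}. This group acts through $H^1(L,\bm\mu_4)=L^\times/L^{\times4}$, by the map $c\mapsto c^2$. The fibres of $\pi$ are therefore the sets $\{c^2\cdot\eta\mid c\in L^\times\}$.

\begin{theorem}\label{thm:spin}
The map $\pi^*\colon\Inv(I^3_{14})\to\Inv(\Spin_{14})$ is an isomorphism.
\end{theorem}

\begin{proof}
Since $\pi$ is surjective, it suffices to show that each $a\in\Inv(\Spin_{14})$ is constant on the fibres of $\pi$. Fix $\eta\in H^1(L,\Spin_{14})$. For extensions $F/L$ and $c\in F^\times$, the rule $b(c)=a(c\cdot\eta_F)$ defines an invariant of $\bm\mu_4$ over $L$.

Let $\beta\in H(L)$ be the residue of $b(t)\in H(L(t))$ at $t=0$. Apply Lemma~\ref{lem:line} to the invariant $c\mapsto b(c)-\beta{\cdot}(c)$ and the torsor of fourth roots of $t$ over $\mathbf A^1_L\setminus\{0\}$. We obtain $b(c)=b(1)+\beta{\cdot}(c)$ for all $c\in L^\times$, as in \cite[Proposition~2.6]{Garibaldi}. Since $(c^2)=0$, it follows that $a(c^2\cdot\eta)=a(\eta)$.
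\end{proof}

\begin{thebibliography}{99}

\bibitem{Allison} B.~N. Allison, Tensor products of composition algebras, Albert forms and some exceptional simple Lie algebras, \emph{Trans. Amer. Math. Soc.} 306 (1988), 667--695.

\bibitem{Ducoat} J.~Ducoat, Cohomological invariants of finite Coxeter groups, arXiv:1112.6283.

\bibitem{EKM} R.~Elman, N.~Karpenko and A.~Merkurjev, \emph{The algebraic and geometric theory of quadratic forms}, Colloquium Publications 56, Amer. Math. Soc., 2008.

\bibitem{Garibaldi} S.~Garibaldi, Cohomological invariants: exceptional groups and spin groups, \emph{Mem. Amer. Math. Soc.} 200 (2009), no.~937.

\bibitem{GG} S.~Garibaldi and R.~M. Guralnick, Spinors and essential dimension, \emph{Compos. Math.} 153 (2017), 535--556.

\bibitem{GH} S.~Gille and C.~Hirsch, On the splitting principle for cohomological invariants of reflection groups, arXiv:1908.08146.

\bibitem{KMRT} M.-A. Knus, A.~Merkurjev, M.~Rost and J.-P. Tignol, \emph{The book of involutions}, Colloquium Publications 44, Amer. Math. Soc., 1998.

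\bibitem{Lam} T.~Y. Lam, \emph{Introduction to quadratic forms over fields}, Graduate Studies in Mathematics 67, Amer. Math. Soc., 2005.

\bibitem{OVV} D.~Orlov, A.~Vishik and V.~Voevodsky, An exact sequence for $K^M_*/2$ with applications to quadratic forms, \emph{Ann. of Math.} 165 (2007), 1--13.

\bibitem{Pfister} A.~Pfister, Quadratische Formen in beliebigen K\"orpern, \emph{Invent. Math.} 1 (1966), 116--132.

\bibitem{Popov} V.~L. Popov, Classification of spinors of dimension fourteen, \emph{Trans. Moscow Math. Soc.} (1980), no.~1, 181--232.

\bibitem{Rigby} S.~W. Rigby, Galois cohomology of algebraic groups acting on the tensor product of two composition algebras, arXiv:2112.09677.

\bibitem{Rost1} M.~Rost, On 14-dimensional quadratic forms, their spinors, and the difference of two octonion algebras, preprint, 1994, revised 1999.

\bibitem{Rost2} M.~Rost, On the Galois cohomology of Spin(14), preprint, 1999, revised 2006.

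\bibitem{Serre} J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem{GMS} J.-P. Serre, Cohomological invariants, Witt invariants, and trace forms (notes by S.~Garibaldi), in \emph{Cohomological invariants in Galois cohomology}, University Lecture Series 28, Amer. Math. Soc., 2003.

\bibitem{SV} T.~A. Springer and F.~D. Veldkamp, \emph{Octonions, Jordan algebras and exceptional groups}, Springer, 2000.

\end{thebibliography}

\end{document}
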